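\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{informaltheorem}{Main theorem (informal)}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}\newcommand{\Fb}{\overline{\mathbb F}}\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}\newcommand{\cT}{\mathcal T}\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}\newcommand{\cS}{\mathcal S}\newcommand{\cK}{\mathcal K}
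\newcommand{\fI}{\mathfrak I}
\newcommand{\Hol}{\operatorname{Holant}}\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\im}{\operatorname{im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\FP}{\mathrm{FP}}\newcommand{\shP}{\#\mathrm P}\newcommand{\pP}{\#_p\mathrm P}
\newcommand{\ot}{\otimes}
\newcommand{\kb}[2]{|#1\rangle\langle#2|}
\title{A Dichotomy for Holant Problems over Finite Fields\\ of Large Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove a complexity dichotomy for Holant problems with weights in a finite field, on every finite domain. Fix the domain size and the list of arities. In all but finitely many characteristics $p$, every family of signatures gives a problem that is either computable in polynomial time or $\pP$-hard. The signatures need not be symmetric, no auxiliary signatures are assumed, and the excluded primes depend neither on the weights nor on the degree of the field. The tractable families are exactly the reductions of the tractable complex families, which were recently classified by Zhou and by Liu. Polynomial interpolation is unavailable over a fixed finite field, so our hardness proof uses exact gadgets. We study the Zariski closure of the gadgets in an ultraproduct of fields. A counting argument for the centralizer of a swap produces a classical spin system, and Barrington's construction turns this system into a counter for satisfying assignments.
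\end{abstract}

\section{Introduction}\label{sec:intro}

Give a two-coloring of the vertices of a graph the weight $2^c$, where $c$ is the number of edges whose ends have different colors. Computing the total weight is $\shP$-hard \cite{JVW}. Its residues modulo $3$ and $5$ are nevertheless easy to find. Modulo $3$ the weight $2$ equals $-1$, and modulo $5$ it is a square root of $-1$. The complex weights $-1$ and $i$ give quadratic Gauss sums, which we can evaluate in polynomial time and then reduce. Both algorithms are borrowed from characteristic zero. Other algorithms exploit the characteristic itself, as when a determinant gives the parity of the number of perfect matchings. For which weights in a finite field can a sum of products of local weights be computed in polynomial time?

Valiant's accidental algorithms \cite{Val} drew attention to this question. For Boolean counting constraint satisfaction it was answered by Faben \cite{Fab} and, with weights, by Guo, Huang, Lu and Xia \cite{GHLX}. Bulatov and Kazeminia \cite{BK} classified the counting of graph homomorphisms modulo a prime, proving a conjecture of Faben and Jerrum \cite{FJ}. Holant problems, in which the variables sit on the edges of a graph, contain all of these problems. Guo, Lu and Valiant \cite{GLV} classified them modulo two for symmetric Boolean signatures (Table~\ref{tab:dichotomies}).

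Over the complex numbers the Holant classification is now complete. Liu, Meng and Wang \cite{LMW} settled the Boolean domain. Zhou \cite{Zhou} and Liu \cite{Liu} independently settled every finite domain, and showed that the tractable families are the solutions of a system of integer polynomial equations. These equations make sense in any field. Their solutions in a finite field turn out to be tractable, for the same reason as in the opening example. The difficulty is to show that all other families are hard.

Why can one not reduce the complex hardness proofs modulo $p$? They use polynomial interpolation to insert limits of gadgets, such as the projection onto the top eigenspace of an invertible matrix. Over a fixed finite field the gadgets of a given arity have only finitely many signatures, and there are too few points for interpolation. The proofs also rely on adjoints and positivity. Finally, the weights may vary with $p$, so there is no single complex family to start from.

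We assume that counterexamples exist for infinitely many primes and pass to their ultraproduct. This gives a complex family that fails the test of Zhou and Liu. We then restrict ourselves to operations that correspond to actual gadgets over the finite fields. Inverses and supports are of this kind, because they are powers. Adjoints of generic gadgets become available after an automorphism of $\C$. These operations yield an invertible interaction between two wires. Next we show that the gadgets commuting with a swap of two wires are Zariski dense in the identity component of its centralizer (Lemma~\ref{lem:centralizer}). Such gadgets conserve a classical label, and we obtain a spin system on the labels (Theorem~\ref{thm:spin}). The theorem of Larsen and Pink \cite{LP} finds a perfect group among its transfer matrices, in which we run Barrington's simulation of formulas \cite{Bar}.

\subsection{Our Contribution}

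We classify Holant problems on every finite domain in all sufficiently large characteristics (Theorem~\ref{thm:main}).

\begin{informaltheorem}
Fix a domain size and a list of arities, and let $p$ be a sufficiently large prime. Let $\cF$ be a family of signatures with these arities over any finite field of characteristic $p$. If $\cF$ is the reduction of a family that passes the complex tractability test, then $\Hol(\cF)$ can be evaluated in polynomial time. Otherwise it is $\pP$-hard.
\end{informaltheorem}

Thus, for a given domain size and list of arities, algorithms that do not come from characteristic zero can exist at only finitely many primes, unless counting modulo the prime is easy in general. The theorem also gives a dichotomy for weighted counting constraint satisfaction on every domain (Corollary~\ref{cor:main}). We do not classify the problems at the excluded primes, and our proof gives no explicit bound on these primes.

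\begin{table}[ht]
\centering\small
\caption{Selected dichotomies for modular counting.}\label{tab:dichotomies}
\smallskip
\begin{tabular}{@{}lcll@{}}
\toprule
Work & Domain size & Problem & Modulus\\\midrule
Faben \cite{Fab} & 2 & Unweighted \#CSP & Any\\
Guo, Huang, Lu and Xia \cite{GHLX} & 2 & Weighted \#CSP & Any\\
Guo, Lu and Valiant \cite{GLV} & 2 & Symmetric Holant & $2$\\
Bulatov and Kazeminia \cite{BK} & Any & Graph homomorphisms & Any prime\\
\textbf{This work} & Any & Holant over a finite field & All large primes\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries and the dichotomy theorem}\label{sec:statement}

\paragraph{Counting problem.}
A \emph{format} consists of a domain $[d]$ and a finite list of arities $k_1,\ldots,k_s$. A family $\cF$ of this format over a field is a list of functions $f_j$ from $[d]^{k_j}$ to the field. An instance $\Omega$ is a finite multigraph with a function $f_v\in\cF$ at each vertex $v$, whose arguments are matched with the edge ends at $v$. The problem $\Hol(\cF)$ asks for
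\[
 Z_\cF(\Omega)=\sum_{\sigma\colon E(\Omega)\to[d]}\ \prod_{v}f_v(\sigma|_v).
\]
The family and the field are fixed. A problem is \emph{$\pP$-hard} if counting the satisfying assignments of a CNF formula modulo $p$ reduces to it by a polynomial-time Turing reduction.

\paragraph{Tensor notation.}
A \emph{wire} is a finite-dimensional Hilbert space, and a \emph{bundle} is a tensor product of wires and their duals. A \emph{wiring} of tensors is formed by tensor products, permutations of legs, insertion of identities, and contraction of legs with dual legs. The adjoint $T^\dagger$ has the dual legs and, in orthonormal coordinates, the conjugate entries. Positive means positive semidefinite. The \emph{support} of a positive operator is the orthogonal projection onto its image. We give $\End(X)=X\ot X^*$ the inner product $\tr(a^\dagger b)$, and write $\cA'$ for the commutant of $\cA\subseteq\End(X)$.

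A nonzero positive operator $M$ on $X\ot Y$ has marginals $M_X=\tr_YM$ and $M_Y=\tr_XM$. It is \emph{matched} if the images of the marginals have orthogonal decompositions $\bigoplus_iA_i\ot B_i$ and $\bigoplus_iA_i^*\ot C_i$ in which
\begin{equation}\label{eq:matched}
 M=\bigoplus_i\kb{\psi_i}{\psi_i}\ot\beta_i\ot\gamma_i .
\end{equation}
Here $\psi_i\in A_i\ot A_i^*$ has full rank, and $\beta_i,\gamma_i$ are positive definite on $B_i,C_i$. The condition is symmetric in $X$ and $Y$. The positive square root of a matched operator is matched.

\paragraph{The complex test.}
Let $\cF$ be a complex family. A \emph{base} is a connected instance with at least one edge. Put a space $V_e=\C^d$ at one end of each edge $e$ and its dual at the other end. The group $\prod_e\GL(V_e)$ acts on the tuple of vertex tensors. Let $y=(y_v)$ have minimum norm in the closure of the orbit. If $y\ne0$, the marginals at the two ends of each edge agree up to transposition, and we say that $y$ is \emph{balanced}. We replace $V_e$ by the image of this marginal.

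A \emph{diagram} is a wiring of copies of the $y_v$, in which different edges $e$ give different wires. Apart from circles without vertices, a closed diagram is a finite cover of the base. Its value is invariant under the group, and therefore equals the value of the cover as an instance over $\cF$. For each list of open legs, the \emph{cone} $\cC$ is the Zariski closure of the scalar multiples of diagrams. It is closed under wiring. The base \emph{fails} if $y\ne0$ and $\cC$ contains a nonzero positive operator on a product $X\ot Y$ of two bundles that is not matched. Let $\cT$ be the set of complex families of the given format for which no base fails.

\begin{theorem}[Zhou; Liu]\label{thm:complex}
\leavevmode
\begin{enumerate}
\item The set $\cT$ is Zariski closed and defined over $\Q$ \cite[Theorem~1.4]{Zhou}.
\item For a family $\cF$ with algebraic entries, $\Hol(\cF)$ is in $\FP$ if $\cF\in\cT$ and is $\shP$-hard otherwise \cite[Theorem~1.3]{Zhou}.
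\item For every $n$ there is a homogeneous integer polynomial $\pi_n$ of positive degree on $\End(\C^n\ot\C^n)$ that vanishes at a nonzero positive operator exactly when the operator is matched \cite[(1.1) and (1.3)]{Liu}.
\item A family with algebraic entries lies in $\cT$ exactly when $\pi_d$ vanishes on all of its gadgets with four open ends \cite[Theorem~1.1 and Corollary~4.3]{Liu}.
\end{enumerate}
\end{theorem}

\begin{definition}
A family $\cF$ over a finite subfield of $\Fb_p$ is \emph{liftable} if there are a family $\widetilde\cF\in\cT$ with entries in a subring $R$ of a number field, and a homomorphism $R\to\Fb_p$ that takes $\widetilde\cF$ to $\cF$.
\end{definition}

\begin{theorem}[Dichotomy in large characteristic]\label{thm:main}
For every format there is a number $p_0$ with the following property. Let $\cF$ be a family of this format over a finite field of characteristic $p$.
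\begin{enumerate}
\item If $\cF$ is liftable, then $\Hol(\cF)$ is in $\FP$.
\item If $\cF$ is not liftable and $p\ge p_0$, then $\Hol(\cF)$ is $\pP$-hard.
\end{enumerate}
Moreover, for $p\ge p_0$ the family is liftable exactly when $\pi_d$ vanishes on all of its gadgets with four open ends.
\end{theorem}

The hardness proof needs the following property of the cone. The argument is due to Liu \cite[Section~2]{Liu}. We include it because our entries may be transcendental.

\begin{lemma}[Adjoints]\label{lem:adjoint}
The cone $\cC$ is closed under adjoints.
\end{lemma}

\begin{proof}
Regard $(y_v^{\ot m})_v$ as a tuple on the wires $V_e^{\ot m}$. It is balanced. By the theorem of Kempf and Ness \cite{KN}, its orbit under $\prod_e\GL(V_e^{\ot m})$ is closed and its stabilizer is closed under adjoints. The stabilizer therefore fixes $(y_v^\dagger)^{\ot m}$. At a closed orbit, the diagrams span all tensors fixed by the stabilizer \cite[Theorem~2.1(iii)]{Zhou}. Hence $(y_v^\dagger)^{\ot m}$ is a linear combination of tensors $D^{\ot m}$ with $D$ a diagram over $y$. Every form of degree $m$ that vanishes on the diagrams thus vanishes at $y_v^\dagger$. This gives $y_v^\dagger\in\cC$, and wiring and taking closures gives the claim.
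\end{proof}

\section{The tractable class}\label{sec:tractable}

A lift lets us run the complex algorithm. To decide whether a lift exists, it suffices to evaluate finitely many integer polynomials.

\subsection{Evaluation by lifting}

\begin{proof}[Proof of the tractability assertion in Theorem~\ref{thm:main}]
Let $L$ be the number field. The homomorphism $R\to\Fb_p$ extends to a valuation ring of $L$, which is the localization of the ring of integers at a prime $\mathfrak P$. Choose an algebraic integer $c\in L$ outside $\mathfrak P$ such that $c\widetilde\cF$ has integral entries. On an instance $\Omega$ with $n$ vertices, compute $Z_{\widetilde\cF}(\Omega)$ by Theorem~\ref{thm:complex}. Express $c^nZ_{\widetilde\cF}(\Omega)$ in a fixed integral basis, apply the homomorphism, and divide by the image of $c^n$. The result is $Z_\cF(\Omega)$.
\end{proof}

\subsection{Recognition by integer equations}\label{sec:recognition}

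Let $\mathbf x$ be a list of variables, one for each entry of a family of the given format. Let $\fI\subseteq\Z[\mathbf x]$ be the ideal of polynomials that vanish on $\cT$.

\begin{proposition}\label{prop:lift}
A family over a finite field is liftable if and only if it is a zero of $\fI$.
\end{proposition}

\begin{proof}
A liftable family is clearly a zero. Conversely, a zero gives a homomorphism $\Z[\mathbf x]/\fI\to\Fb_p$, whose kernel is a maximal ideal $\mathfrak m$. The ring is torsion-free, so none of its minimal primes contains $p$. Choose $\mathfrak p$ maximal among the primes inside $\mathfrak m$ that do not contain $p$, and let $R$ be the quotient by $\mathfrak p$. Every nonzero prime of $R_{\mathfrak m}$ contains $p$. Thus $R_{\mathfrak m}$ has finitely many primes of height one, and so has dimension one. In a finitely generated domain of characteristic zero, the height of a maximal ideal is one more than the transcendence degree. Hence $R$ lies in a number field. The images of the variables in $R$ satisfy $\fI$, and by Theorem~\ref{thm:complex}(1) they form a family in $\cT$.
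\end{proof}

Let $\mathfrak J$ be the ideal generated by the polynomials $\pi_d(T(\mathbf x))$, where $T$ ranges over the gadgets with four open ends. By Theorem~\ref{thm:complex}, $\fI$ and $\mathfrak J$ have the same zeros over $\overline\Q$, and hence the same radical over $\Q$. Both are finitely generated, so they have the same zeros in all but finitely many characteristics. This proves the last assertion of Theorem~\ref{thm:main}.

\section{Structure of the gadgets in large characteristic}\label{sec:structure}

In this section and the next, fix a format, primes $p_\nu\to\infty$, and families $\cF^{(\nu)}$ over finite fields of characteristic $p_\nu$, none of them liftable. Fix a nonprincipal ultrafilter on the indices $\nu$. The phrase \emph{almost all $\nu$} refers to this ultrafilter.

The ultraproduct $\K$ of the fields $\Fb_{p_\nu}$ is algebraically closed, has characteristic zero, and has the cardinality of the continuum. We identify it with $\C$. A complex tensor $T$ then has representatives $T^{(\nu)}$ over $\Fb_{p_\nu}$. An ultraproduct of subsets is called \emph{internal}. We use two standard facts.
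\begin{itemize}
\item \emph{Transfer.} Suppose a finite tuple of complex numbers satisfies any set of integer polynomial equations and finitely many inequations. For almost all $\nu$, its representatives satisfy all of them at once. This is {\L}o\'s's theorem combined with Hilbert's basis theorem.
\item \emph{Saturation.} A decreasing sequence of nonempty internal sets has nonempty intersection.
\end{itemize}

The families $\cF^{(\nu)}$ define a complex family $\cF$. By Proposition~\ref{prop:lift} and transfer, $\cF\notin\cT$. Fix a failing base with its balanced tuple $y$ and its cone $\cC$. Choose a finite field $k_\nu$ containing the entries of $y^{(\nu)}$. A tensor $T$ is \emph{available} if, for almost all $\nu$, the tensor $T^{(\nu)}$ is a $k_\nu$-multiple of a diagram over $y^{(\nu)}$. The diagram may depend on $\nu$.

We may still compose the identification $\K\simeq\C$ with an automorphism of $\C$ that fixes the entries of $\cF$ and $y$. This leaves $\cC$ unchanged and moves the available tensors by the automorphism. Liu's complex hardness proof reaches a classical spin system by interpolation \cite[Section~2]{Liu}. The next theorem obtains one from actual gadgets.

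\begin{theorem}[An available spin system]\label{thm:spin}
For a suitable identification, there is an available operator
\[
 R=\sum_{a,b}K_{ab}\,P_a\ot P_b
\]
on two copies of a bundle, where the $P_a$ are nonzero idempotents with $P_aP_b=0$ for $a\ne b$. The matrix $K$ is block diagonal. One of its blocks has size at least two, is real symmetric and positive definite, and has only positive entries.
\end{theorem}

\subsection{Available tensors and their adjoints}

The available tensors with given legs form an internal set, and availability is preserved by wiring. They lie in $\cC$, by transfer applied to the homogeneous equations of $\cC$. They are Zariski dense in $\cC$, since they include all rational multiples of diagrams over $y$. Hence they are dense in each irreducible component.

Suppose that $A$ is an available operator and that $B$ satisfies $AB=BA$, $ABA=A$ and $BAB=B$. For almost all $\nu$, the matrix $A^{(\nu)}$ acts invertibly on its image, with some finite order $m$, and $B^{(\nu)}=(A^{(\nu)})^{2m-1}$. So $B$ is available.

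Call $T$ \emph{good} if both $T$ and $T^\dagger$ are available. Good tensors are closed under wiring and adjoints. By the last paragraph, the inverse of an invertible good operator is good. The support of a positive good operator is also good, and so is its inverse on that support.

This allows two ways of introducing a wire. First, the image of a good orthogonal projection on a bundle is a wire. A tensor on it is identified with a tensor on the bundle that is fixed by the projection. Second, if $S$ is good and positive definite on a wire, we may give a copy of the wire the inner product $\langle u,S^{-1}v\rangle$. The new adjoint of a tensor is the old adjoint with $S$ or $S^{-1}$ attached to the affected legs. In both cases the cone remains closed under wiring and adjoints, and the available tensors remain dense in it.

\begin{lemma}[Good points]\label{lem:good}
Let $\cV$ be an irreducible variety of tensors such that the available tensors are Zariski dense in both $\cV$ and $\cV^\dagger$. Let $W\subseteq\cV$ be nonempty and open in the Euclidean topology. After changing the identification by an automorphism that fixes any prescribed finite set of numbers, $W$ contains a good tensor.
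\end{lemma}

\begin{proof}
Choose a countable algebraically closed field $k_0\subset\C$ that contains the prescribed numbers and over which $\cV$ and $\cV^\dagger$ are defined. The irreducible variety $\cV\times\cV^\dagger$ has countably many proper closed subsets defined over $k_0$. Call a point generic if it avoids all of them. By density and saturation, some pair of available tensors is generic.

Let $f$ be a polynomial that does not vanish identically on $\cV\times\cV^\dagger$. In a holomorphic chart $z$ on the smooth locus of $\cV$, the function $f(T,T^\dagger)$ has the form $g(z,\bar z)$ with $g$ holomorphic and nonzero. Its zero set is therefore nowhere dense. By Baire's theorem, $(T,T^\dagger)$ is generic for some $T\in W$. Any two generic points are related by an automorphism of $\C$ over $k_0$. Apply one that takes the available pair to $(T,T^\dagger)$.
\end{proof}

When we use the lemma, we fix the entries of $\cF$, of $y$, and of the good tensors already constructed and their adjoints. These tensors then remain good.

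\subsection{An invertible interaction}

Write a linear map on $\End(X)$ as $\Phi(x)=\sum_ja_jxb_j^\dagger$, and put $\Phi^\sharp=\sum_j\kb{a_j}{b_j}$. This is another linear map on $\End(X)$. The operation $\sharp$ exchanges two legs, so it is an involution and preserves goodness. The map $\Phi$ is completely positive exactly when $\Phi^\sharp$ is positive \cite{Choi}. In that case we can take $b_j=a_j$. The $a_j$ are then Kraus operators, and their span $\im\Phi^\sharp$ is the \emph{Kraus space}. The Kraus space of a composition is spanned by the products of the Kraus operators of its factors.

\begin{lemma}[Centers]\label{lem:center}
Let $\cA\subseteq\End(X)$ be a unital $*$-algebra with minimal central projections $e_i$. If $\cA$ is the image of a good positive operator on $\End(X)$, then the orthogonal projections onto $\cA$ and onto its center are good, and so is $\sum_ie_i\ot e_i$.
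\end{lemma}

\begin{proof}
The projection $E$ onto $\cA$ is a support. Write $\cA=\bigoplus_i\End(D_i)\ot I_{C_i}$. Expanding $E$ in matrix units gives
\[
 E^\sharp(x)=\sum_i\frac{I_{D_i}\ot\tr_{D_i}(e_ixe_i)}{\dim C_i}.
\]
This operator is positive with image $\cA'$. The product of its support with $E$ is the projection $\sum_i\kb{e_i}{e_i}/\tr e_i$ onto the center. Regrouping its legs gives $\sum_ie_i\ot e_i/\tr e_i$, whose support is $\sum_ie_i\ot e_i$.
\end{proof}

\begin{lemma}[Normalizing a marginal]\label{lem:normalize}
Let $M$ be positive on $X\ot Y$ with invertible marginals. Put
\[
 M^X=(M_X^{-1/2}\ot I)M(M_X^{-1/2}\ot I),\qquad M^Y=(I\ot M_Y^{-1/2})M(I\ot M_Y^{-1/2}).
\]
If $M^X$ and $M^Y$ are matched, then so is $M$.
\end{lemma}

\begin{proof}
Let $\cS(N)$ be the algebra of all $c\in\End(Y)$ such that $I\ot c$ preserves $\im N$. If $N$ has the form \eqref{eq:matched} and invertible marginals, then $\cS(N)=\bigoplus_iI\ot\End(C_i)$, because each $\psi_i$ has full rank. In particular it is a $*$-algebra.

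Put $\cS=\cS(M^Y)$ and $h=M_Y^{1/2}$. Then $h\cS h^{-1}=\cS(M)=\cS(M^X)$. Since this algebra and $\cS$ are closed under adjoints, conjugation by $h^2$ preserves $\cS$. This conjugation is diagonalizable with positive eigenvalues, so its logarithm also preserves $\cS$. Every derivation of $\cS$ is inner. Hence $\log h$ is the sum of a Hermitian element of $\cS$ and a Hermitian element of $\cS'$. Thus $h=\bigoplus_ih_i\ot h_i'$ with positive definite factors on $A_i^*$ and $C_i$. It follows that $M=(I\ot h)M^Y(I\ot h)$ is matched.
\end{proof}

\begin{proposition}\label{prop:interaction}
For a suitable identification, there is a wire with an orthogonal decomposition $X=\bigoplus_iX_i$, with projections $e_i$, such that $\Pi=\sum_ie_i\ot e_i$ is good. Moreover, $\cC$ contains an operator $\bigoplus_i\Theta_i$, where each $\Theta_i$ is positive definite on $X_i\ot X_i^*$ and $\Theta_1$ is not a tensor product of operators on $X_1$ and $X_1^*$.
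\end{proposition}

\begin{proof}
Since the base fails, $\cC$ contains a nonzero positive $M_0$ that is not matched. Then $M_0^2$ is not matched either. Let $\cV$ be an irreducible component of the cone through $M_0$. By Lemma~\ref{lem:adjoint}, $\cV^\dagger$ is also a component. By Theorem~\ref{thm:complex}(3), after padding both sides to a common dimension, the $T\in\cV$ for which $TT^\dagger$ is nonzero and not matched form an open neighborhood of $M_0$. Lemma~\ref{lem:good} therefore gives a good nonzero positive $M=TT^\dagger$ on $X\ot Y$ that is not matched.

Restrict $X$ and $Y$ to the images of the marginals. By Lemma~\ref{lem:normalize} and symmetry, we may assume that $M^X$ is not matched. For the inner product $\langle u,M_X^{-1}v\rangle$ on $X$, the good operator $M(M_X^{-1}\ot I)$ is isometric to $M^X$. Hence we may assume $M_X=I$.

\smallskip\noindent\emph{Two algebras.}
Write $M=\sum_j\kb{a_j}{a_j}$ with $a_j\in X\ot Y=\Hom(Y^*,X)$, so that $\sum_ja_ja_j^\dagger=I$. Regrouping the legs of $M$ gives the good map $\Psi(z)=\sum_ja_jza_j^\dagger$ from $\End(Y^*)$ to $\End(X)$. The map $\Phi_0=\Psi\Psi^\dagger$ is positive and completely positive. Its Kraus space is spanned by the $a_ja_l^\dagger$, and its image is $\im\Psi$. Both spaces contain $I$ and are closed under adjoints. Let $\cA$ and $\cB$, respectively, be the algebras they generate. Choose $x$ with $\Phi_0(x)=I$. Then $c=\Phi_0(cx)$ for every $c\in\cA'$, so $\cA'\subseteq\cB$.

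We claim that the inclusion is strict. Suppose $\cB=\cA'$, and write $X=\bigoplus_iA_i\ot B_i$ with $\cA=\bigoplus_iI\ot\End(B_i)$. The space $\im\Psi$ consists of the partial traces $\tr_Y(M(I\ot c))$, so $M\in\cA'\ot\End(Y)$. Thus $M=\bigoplus_iM_i\ot I_{B_i}$ with $M_i$ positive on $A_i\ot Y$. Put $\cK_i=\im M_i\subseteq\Hom(Y^*,A_i)$. For $a\in\cK_i$ and $b\in\cK_l$, the definition of $\cA$ shows that $ab^\dagger$ is zero if $i\ne l$ and scalar if $i=l$. These scalars define an inner product on $\cK_i$. The adjoints of the members of orthonormal bases of the $\cK_i$ are then isometries into $Y^*$ with mutually orthogonal ranges. They identify a subspace of $Y$ with $\bigoplus_iA_i^*\ot\cK_i$, in such a way that $\im M_i=\psi_i\ot\cK_i$ for the identity tensor $\psi_i$. So $M$ is matched, a contradiction.

For large $k$, the map $\Phi_0^k$ has Kraus space $\cA$ and image $\im\Psi$. The operation $\sharp$ exchanges positivity with complete positivity, and the image with the Kraus space. Hence
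\[
 \Phi=\Bigl(\bigl((\Phi_0^k)^\sharp\bigr)^k\Bigr)^\sharp
\]
is good, positive and completely positive, with Kraus space $\cA$ and image $\cB$. The relation $\cA'\subsetneq\cB$ is equivalent to $\cB'\subsetneq\cA$. We may therefore exchange the two algebras by replacing $\Phi$ with $\Phi^\sharp$.

\smallskip\noindent\emph{Choosing a block.}
After such an exchange if necessary, some minimal central projection $e$ of $\cB$ satisfies
\begin{equation}\label{eq:block}
 e\cA e\ne e\cB'.
\end{equation}
Otherwise $e\cA e=e\cB'$ for all such $e$, and $f\cB f=f\cA'$ for all minimal central projections $f$ of $\cA$. Since $e\in\cB'\subseteq\cA$, taking commutants in $\End(eX)$ gives $e\cA'=e\cB$. Hence $\cB=\sum_ee\cA'$ commutes with every $f$. This gives $\cB=\sum_ff\cB f=\cA'$, a contradiction.

Let $e_1,e_2,\ldots$ be the minimal central projections of $\cB$, with $e_1$ satisfying \eqref{eq:block}. Write $X_i=e_iX=D_i\ot C_i$ and $\cB=\bigoplus_i\End(D_i)\ot I$. By Lemma~\ref{lem:center}, both $\Pi$ and the projection $E$ onto $\cB$ are good. The compression of $\Phi$ to $\End(X_i)$ is positive with image $\End(D_i)\ot I$. It therefore equals $\phi_i\ot\epsilon_i$, where $\epsilon_i(c)=\tr(c)I/\dim C_i$ and $\phi_i$ is positive definite and completely positive on $\End(D_i)$. Its Kraus space $e_i\cA e_i$ is the tensor product of the Kraus space of $\phi_i$ with $\End(C_i)$. By \eqref{eq:block}, the Kraus space of $\phi_1$ has dimension at least two.

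The good map $(E\Phi^\sharp E)^\sharp$ is obtained by applying $E$ to the Kraus operators of $\Phi$. The normalized matrix units are Kraus operators for $\epsilon_i$, so the restriction of this map to $\End(X_i)$ is
\[
 \Theta_i=(\dim C_i)^{-2}\,\phi_i\ot\mathrm{id}.
\]
Wiring with $\Pi$ extracts $\bigoplus_i\Theta_i$. Each $\Theta_i$ is positive definite. The rank of $\Theta_1^\sharp$ is at least two, so $\Theta_1$ is not a tensor product.
\end{proof}

\subsection{The centralizer of an involution}

A dense subgroup of an algebraic group can meet a closed subgroup trivially. For the centralizer of an involution in an ultraproduct of finite groups, counting prevents this. Larsen and Pink proved much finer estimates for centralizers in simple groups \cite{LP}, and Hrushovski and Wagner gave them a pseudofinite form \cite{HW}. We need arbitrary groups, for which we use products of two involutions, as in Bray's method \cite{Bray}.

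\begin{lemma}[Dense centralizers]\label{lem:centralizer}
Let $\Gamma\le\GL_n(\C)$ be an ultraproduct of finite subgroups of the groups $\GL_n(\Fb_{p_\nu})$, and let $G$ be its Zariski closure. Let $\tau\in\Gamma$ be an involution, and let $H$ be the identity component of its centralizer in $G$. Then $\Gamma\cap H$ is Zariski dense in $H$.
\end{lemma}

\begin{proof}
The group $\Gamma^\circ=\Gamma\cap G^\circ$ is an ultraproduct of finite groups and is dense in the identity component $G^\circ$. The ultralimit of normalized counting measure is a finitely additive, translation-invariant probability measure on its internal subsets.

Every proper closed subset of $G^\circ$ has measure zero. To see this, take an irreducible closed set $V$ of positive measure and least dimension. Distinct translates of $V$ by $\Gamma^\circ$ meet in sets of measure zero, so there are finitely many of them. The stabilizer of $V$ is closed and contains a subgroup of finite index in $\Gamma^\circ$. It is therefore all of $G^\circ$, and $V=G^\circ$.

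Let $\cO=\{g^{-1}\tau g:g\in G^\circ\}$. This is an irreducible variety of dimension $\dim G-\dim H$. For $t\in\cO$ we have $\tau t\in G^\circ$, so
\[
 \psi(t)=(\tau t)^{-1}\tau(\tau t)=t\tau t
\]
defines a map from $\cO$ to itself. It fixes $\tau$, and its differential there is multiplication by two. Hence, outside a proper closed subset of $\cO$, its fibers have size at most some constant $c$.

Let $O\subseteq\cO$ be the orbit of $\tau$ under $\Gamma^\circ$. Then $\psi(O)\subseteq O$. The orbit map $\Gamma^\circ\to O$ has fibers of equal size, and the preimage of the exceptional subset has measure zero. It follows that
\[
 \Lambda=\{g\in\Gamma^\circ:g^{-1}\tau g\in\psi(O)\}
\]
has measure at least $1/c$. So $\Lambda$ is dense in $G^\circ$. If $g^{-1}\tau g=\psi(t)$ with $t\in O$, then $g(\tau t)^{-1}\in\Gamma$ commutes with $\tau$. Thus $\Lambda\subseteq C\cdot\tau\cO$, where $C$ is the closure of the centralizer of $\tau$ in $\Gamma$. We obtain $\dim C\ge\dim G-\dim\cO=\dim H$. Hence $H$ is the identity component of $C$, which proves the claim.
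\end{proof}

\subsection{A classical label}

\begin{proof}[Proof of Theorem~\ref{thm:spin}]
Take $X$, $\Pi$ and $\Theta_i$ from Proposition~\ref{prop:interaction}. Call a tensor \emph{graded} if it is a sum $\bigoplus_iT_i$ in which all legs of $T_i$ lie in $X_i$ or $X_i^*$. Wiring with copies of $\Pi$ projects any tensor onto its graded part. Tensor products and contractions performed separately for each $i$ are therefore wirings. All operations in this proof are understood in that sense.

Let $G$ be the set of elements of $\prod_i\GL(X_i\ot X_i\ot X_i^*)$ that lie in $\cC$, and let $\Gamma$ consist of the available ones. At each index $\nu$, the corresponding invertible multiples of diagrams form a finite monoid, and hence a group. So $\Gamma$ is an ultraproduct of finite groups. Projection onto the graded part preserves both the cone and availability, and invertibility is an open condition. Thus $G$ is the Zariski closure of $\Gamma$ in this product of general linear groups.

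Let $\tau\in\Gamma$ exchange the first two factors, and let $H$ be the identity component of its centralizer in $G$. We have $H^\dagger=H$ by Lemma~\ref{lem:adjoint}. The available tensors are dense in $H$ by Lemma~\ref{lem:centralizer}.

Put $h=\bigoplus_i\log\Theta_i$, and let $h_{13}$ and $h_{23}$ denote its actions on the indicated factors. The closure of the powers of a positive definite matrix contains all of its real powers, by a Vandermonde argument (see \cite[proof of Lemma~5.1]{Li}). Hence $h_{13}$ and $h_{23}$ belong to the Lie algebra of $G$. Their sum commutes with $\tau$, so
\[
 g_t=\exp\bigl(t(h_{13}+h_{23})\bigr)\in H\qquad(t\in\mathbb R).
\]

Let $U=\bigoplus_iU_i$ with $U_i=X_i\ot X_i$. For $g\in H$ near the identity, define
\[
 \tilde g=g\bigl((\tr_3g)^{-1}\ot I\bigr),\qquad
 \Phi_g(x)=\tr_3\bigl(\tilde g(x\ot I)\tilde g^\dagger\bigr),\qquad
 \rho_g=\bigl((\Phi_g\Phi_g^\dagger)^k\bigr)^\sharp,
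\]
where $k=(\dim X)^4$. The Kraus space $L_i$ of $\Phi_g$ on $\End(U_i)$ is spanned by the blocks of $\tilde g_i$ with respect to the third factor. It contains $\tr_3\tilde g_i=I$, and its elements commute with $\tau$. So $\rho_g$ is positive with image $\bigoplus_i\cA_i$, where $\cA_i$ is the $*$-algebra generated by $L_i$.

Put $n=\dim X_1$. Since $\Theta_1$ is not a tensor product, there is a traceless Hermitian $b$ on $X_1^*$ for which $\tr_2\bigl((\log\Theta_1)(I\ot b)\bigr)$ has a nonzero traceless part $a$. The matrix $a$ is Hermitian. Let $c(g)\in L_1$ be the traceless part of $\tr_3(\tilde g_1(I\ot b))$. Consider two open conditions on $g$.
\begin{enumerate}
\item[(a)] $\langle P,\rho_gP'\rangle\ne0$ for all nonzero orthogonal projections $P,P'$ on $U_1$.
\item[(b)] $\tr\bigl(\tau c(g)c(g)^\dagger\bigr)\ne\frac1n\tr\bigl(c(g)c(g)^\dagger\bigr)$.
\end{enumerate}
At the identity, the first component of $\rho_g$ is a positive multiple of $\kb II$. The set of projections is compact, so (a) holds near the identity. For (b), we have $c(g_t)=\frac tn w+O(t^2)$ with $w=a\ot I+I\ot a$, and
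\[
 \tr(\tau w^2)=4\tr(a^2),\qquad \tfrac1n\tr(w^2)=2\tr(a^2).
\]
Both conditions therefore hold at $g_t$ for small $t\ne0$. By Lemma~\ref{lem:good}, we may assume that they hold at a good $g\in H$. Then $\rho_g$ is good.

The functionals $\tr(x)$ and $\tr(\tau x)$ are traces on $\cA_1$, since $\tau$ commutes with $\cA_1$. The ratio of the second to the first is $1/n$ at the identity. By (b) they are not proportional. So $\cA_1$ is not a full matrix algebra, and it has at least two minimal central projections.

Let $P_1,P_2,\ldots$ be the minimal central projections of $\bigoplus_i\cA_i$. By Lemma~\ref{lem:center}, the compression of $\rho_g$ to the center is good. Write it as $\sum_{j,l}\kappa_{jl}\kb{P_j}{P_l}$. The matrix $\kappa$ is Hermitian and positive definite. It is block diagonal with one block for each $i$, and by (a) the first block has no zero entry. Regrouping the legs gives $\sum_{j,l}\kappa_{jl}P_j\ot P_l$. Multiply this operator by the same operator with its two factors exchanged. The product has coefficients $K_{jl}=|\kappa_{jl}|^2$, and $K$ is positive definite by the Schur product theorem.
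\end{proof}

\section{Hardness}\label{sec:hardness}

Fix $R$ as in Theorem~\ref{thm:spin}. From now on $K$ denotes its distinguished block, indexed by $[r]$ with $r\ge2$. Put
\[
 n_a=\operatorname{rank}P_a,\qquad A=K\diag(n_1,\ldots,n_r),\qquad D_a=\diag(K_{a1},\ldots,K_{ar}).
\]
In the spin system with vertex weights $n_a$ and edge weights $K_{ab}$, a step along a path acts by $A$. An edge from the path to a vertex of spin $a$ acts by $D_a$. We use the spins of such vertices as Boolean variables.

\subsection{Controlled group elements}

We need the following theorem of Larsen and Pink \cite[Theorem~0.2]{LP}. There is a constant $J(r)$ such that every finite subgroup $\Sigma$ of $\GL_r(\Fb_p)$ has normal subgroups $\Sigma_3\le\Sigma_2\le\Sigma_1$ with these properties. The index of $\Sigma_1$ is at most $J(r)$. The group $\Sigma_1/\Sigma_2$ is a possibly empty direct product of nonabelian simple groups of Lie type. The group $\Sigma_2/\Sigma_3$ is abelian of order prime to $p$, and $\Sigma_3$ is a $p$-group.

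For a fixed $\nu$ we omit the superscripts on representatives. Let $\Sigma$ be the finite group generated by $A,D_1,\ldots,D_r$ over $\Fb_{p_\nu}$. Let $\Delta\le\Sigma^r$ be generated by the constant tuples and by $\delta=(D_1,\ldots,D_r)$.

\begin{lemma}\label{lem:control}
For almost all $\nu$ there are a nontrivial perfect subgroup $Q\le\Sigma$ and a nonempty proper subset $S\subset[r]$ with the following property. For every $g\in Q$, the tuple that equals $g$ on $S$ and the identity elsewhere belongs to $\Delta$.
\end{lemma}

\begin{proof}
We first work over $\C$. The matrices $A$ and $D_a$ are positive definite for the inner product with weights $n_a$. They generate a $*$-algebra, on which the form $\tr(xz)$ is nondegenerate. The Zariski closure of the group they generate is connected and self-adjoint, hence reductive. Let $N$ be the normal closure of $D_1^{-1}D_2$ in the abstract group. Its Zariski closure is connected and normal. If it were abelian, it would be central, and $D_1^{-1}D_2$ would commute with $A$. Since $A$ has no zero entry, this diagonal matrix would be scalar, which contradicts the invertibility of $K$.

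Put $c=(J(r)\,r!)!$. In a connected complex group the $c$th powers are dense. Hence $N$ contains two elements whose $c$th powers do not commute.

Now pass to almost all $\nu$. Transfer a basis of words for the algebra, its structure constants, and its Gram determinant. The span of $\Sigma$ then has a nondegenerate trace form, so it has no nonzero nilpotent ideal. Thus $\Sigma$ has no nontrivial normal $p$-subgroup, and $\Sigma_3=1$. The abelian group $\Sigma_2$ is diagonalizable, and $\Sigma$ permutes its weight spaces. The centralizer $\Sigma_0$ of $\Sigma_2$ in $\Sigma_1$ is therefore normal in $\Sigma$, of index at most $J(r)\,r!$.

Let $N_a$ be the normal closure of $D_1^{-1}D_a$ in $\Sigma$. The two $c$th powers show that $N_2\cap\Sigma_0$ is nonabelian. Its image in $\Sigma/\Sigma_2$ thus contains a minimal normal subgroup $\bar Q$, which is a product of nonabelian simple groups. Let $Q$ be the commutator subgroup of the preimage of $\bar Q$. Since $\Sigma_2$ is central in $\Sigma_0$, the group $Q$ is perfect, maps onto $\bar Q$, and is contained in $N_2$. It is normal in $\Sigma$.

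Every normal subgroup $N'$ of $\Sigma$ either contains $Q$ or centralizes it. Indeed, the image of $[Q,N']$ in $\bar Q$ is either everything or trivial. In the first case $Q\le[Q,N']\Sigma_2$, and taking commutators gives $Q\le N'$. In the second case $[[Q,N'],Q]=1$, and the three subgroups lemma gives $[Q,N']=1$.

Let $S$ be the set of $a$ for which $N_a$ centralizes $Q$. Then $1\in S$ and $2\notin S$. For each element of $\Delta$, all coordinates in $S$ induce the same automorphism of $Q$, because this holds for the generators. For $a\notin S$, let $\Delta_a$ be the kernel of the $a$th coordinate. It is normal in $\Delta$ and contains $D_a^{-1}\delta$. Its first coordinates therefore include $N_a$, and hence $Q$.

We finish by taking iterated commutators, as in the work of Maurer and Rhodes \cite{MR}. List the complement of $S$ as $a_1,\ldots,a_l$. Let $Q_j$ consist of the elements of $\Delta\cap Q^r$ that are constant on $S$ and trivial at $a_1,\ldots,a_j$. The first coordinate maps $Q_0$ onto $Q$. We have $[Q_{j-1},\Delta_{a_j}]\le Q_j$, and $Q$ is perfect. By induction, the first coordinate maps $Q_l$ onto $Q$.
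\end{proof}

\subsection{Counting satisfying assignments}

The oracle evaluates closed instances over $\cF^{(\nu)}$. We first show that it also determines open diagrams over $y^{(\nu)}$.

\begin{lemma}\label{lem:open}
Fix a list of open legs. For almost all $\nu$, computing the tensor of a given diagram over $y^{(\nu)}$ with these legs reduces in polynomial time to $\Hol(\cF^{(\nu)})$.
\end{lemma}

\begin{proof}
Every cover of the base has the same value over $y$ as over $\cF$. By transfer, for almost all $\nu$, all covers have the same value over $y^{(\nu)}$ as over $\cF^{(\nu)}$. A circle without vertices contributes a known dimension. So the oracle evaluates closed diagrams.

By Lemma~\ref{lem:adjoint}, the span of the diagrams with the dual legs contains the adjoint of every linear combination of diagrams with the given legs. Pairing with dual diagrams therefore separates these linear combinations. Hence there are finitely many dual diagrams $T_j$ and tensors $u_j$ such that
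\[
 T=\sum_j(T,T_j)\,u_j
\]
for every diagram $T$, where $(T,T_j)$ is the value of the closed diagram obtained by joining their legs. By transfer, for almost all $\nu$ this identity holds for all diagrams at once. It recovers $T$ from a fixed number of queries, using arithmetic in a fixed finite field.
\end{proof}

\begin{proposition}\label{prop:hard}
For almost all $\nu$, the problem $\Hol(\cF^{(\nu)})$ is $\#_{p_\nu}\mathrm P$-hard.
\end{proposition}

\begin{proof}
Fix $\nu$ such that $p_\nu>\sum_an_a$, Lemma~\ref{lem:control} applies, and Lemma~\ref{lem:open} applies to operators on $r+2$ copies of the bundle of Theorem~\ref{thm:spin}. We also require that the formula for $R$, the block structure of its coefficients, and the products and traces of the $P_a$ transfer. Finally, we require that $R^{(\nu)}$ is a nonzero multiple of a diagram. Almost all $\nu$ have these properties. This diagram and the groups $\Sigma,\Delta,Q$ are constants of the reduction.

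Given a CNF formula $\varphi$ in $m$ variables, write
\[
 f(z_1,\ldots,z_{2m})=\varphi(z_1,\ldots,z_m)\wedge\bigwedge_{j=1}^m(z_j\ne z_{m+j})
\]
as a formula of logarithmic depth with binary conjunctions and negations. For spins $x\in[r]^{2m}$, let $z_j=1$ if $x_j\in S$ and $z_j=0$ otherwise. Consider words in the letters $A,D_1,\ldots,D_r$ and $D_{x_1},\ldots,D_{x_{2m}}$. Inverses are powers, since the groups are finite.

For every subformula $f'$ and every $g\in Q$, we construct a word with value $g^{f'(z)}$, following Barrington \cite{Bar}. Lemma~\ref{lem:control} gives such a word for a variable. For a negation use $g\,(g^{-1})^{f'}$. For $f'\wedge f''$, write $g=\prod_j[u_j,v_j]$ in the perfect group $Q$, and use $\prod_j[u_j^{f'},v_j^{f''}]$. Each level multiplies the length by at most a constant. Fix $g\ne1$. We obtain in polynomial time a word $W(x)$ with value $g^{f(z)}$. Appending trivial powers, we may assume that every letter occurs in it.

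Put $\alpha=\sum_{a\in S}n_a$ and $\beta=\sum_{a\in[r]\setminus S}n_a$. Both are nonzero modulo $p_\nu$. Every satisfying assignment of $f$ has exactly $m$ ones. Writing $\#\varphi$ for the number of satisfying assignments of $\varphi$, we get
\begin{equation}\label{eq:count}
 \sum_{x\in[r]^{2m}}\Bigl(\prod_jn_{x_j}\Bigr)W(x)
 =(\alpha+\beta)^{2m}I+(\alpha\beta)^m\,\#\varphi\,(g-I).
\end{equation}
The left side therefore determines $\#\varphi$ modulo $p_\nu$.

To compute it, form a multigraph with a path, $2m$ variable vertices, and $r$ reference vertices. Read the word from left to right. A letter $A$ extends the path by one edge. A letter $D_{x_j}$ joins the current path vertex to the $j$th variable vertex, and a letter $D_a$ joins it to the $a$th reference vertex. Represent each reference vertex and each end of the path by an open strand of the bundle. Represent every other vertex by a closed loop of the bundle. For each edge, insert $R^{(\nu)}$ on the strands of its two ends.

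Up to a known nonzero scalar, this is a diagram of polynomial size. Since $P_aP_b=0$ for $a\ne b$, each strand carries a single spin, and a closed loop of spin $a$ contributes $\tr P_a=n_a$. Compute the tensor by Lemma~\ref{lem:open}. It is a linear combination of tensor products of the $P_a$, and these products are linearly independent. Read off the coefficients in which reference vertex $a$ has spin $a$ and the ends of the path have spins in $[r]$. The multigraph is connected, so only spins from the distinguished block contribute. The coefficients form an $r\times r$ matrix. Multiplying it on the right by $\diag(n_1,\ldots,n_r)$ gives the left side of \eqref{eq:count}.
\end{proof}

\subsection{Completion of the dichotomy}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Only the hardness assertion remains. If it failed for some format and every $p_0$, there would be primes $p_\nu\to\infty$ and families $\cF^{(\nu)}$ of that format that are not liftable and whose problems are not $\#_{p_\nu}\mathrm P$-hard. This contradicts Proposition~\ref{prop:hard}. Finally, enlarge $p_0$ beyond the primes excluded in Section~\ref{sec:recognition}.
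\end{proof}

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}
\item Let $\cF\notin\cT$ have entries in a number field. Its reduction modulo all but finitely many prime ideals gives a $\pP$-hard problem, where $p$ is the residue characteristic.
\item For every format and every sufficiently large prime $p$, each weighted counting constraint satisfaction problem of that format over a finite field of characteristic $p$ is in $\FP$ or is $\pP$-hard.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first assertion, some polynomial in $\fI$ is nonzero at $\cF$. It remains nonzero modulo all but finitely many prime ideals, so Proposition~\ref{prop:lift} and Theorem~\ref{thm:main} apply. For the second, add the equality functions of arities one and three to the family. The resulting Holant problem is equivalent to the constraint satisfaction problem.
\end{proof}

The algorithm of Section~\ref{sec:tractable} works in every characteristic. The hardness proof needs large characteristic because it uses Hermitian inner products on the ultraproduct. A classification at the remaining primes must also account for algorithms that use the characteristic itself, such as the determinant algorithm for the parity of perfect matchings. That classification, and an explicit bound on $p_0$, remain open.

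\end{document}
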